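\documentclass[11pt]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\begin{document}
\title{Determination of the exchange corrections to the pressure and to all virial coefficients of Lennard-Jones gases using rotating polygon paths}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The effect of quantum statistics on a gas with a Lennard-Jones $(n,n')$ potential is determined rigorously in the limits $\hbar\to0$ and $T\to\infty$. For every $k$, the weight of the cyclic exchange of $k$ particles is found together with its exact prefactor. The result is carried to positive density, where it gives the exchange part of the pressure and of every virial coefficient. Pair exchange dominates when the repulsive exponent is below $n_c=2\ln3/\ln(9/8)\approx18.65$, as it is for the 12-6 potential. Above $n_c$ three-particle exchange dominates. Bose and Fermi statistics then both lower the pressure, by asymptotically the same amount.
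\end{abstract}
\maketitle

\section{Introduction}

A. Bose \cite{bose} has used a perturbative solution of the Wigner equation to split the second virial coefficient of Lennard-Jones bosons into classical, diffraction and exchange parts. The first two agree with de Boer's \cite{boer}. The third is of order $\hbar^3$, is proportional to the density, and disagrees with de Boer's. This raises a wider question: how large is the effect of statistics on the equation of state of a nearly classical gas with a soft core, and which permutations produce it?

In this article the question is answered for all virial coefficients together. Theorem 1 gives the weight of a $k$-particle exchange ring with relative error tending to zero. Theorem 2 gives the resulting corrections to the pressure and to the virial coefficients, and the density of rings of each length. It holds at small density as $\hbar\to0$, and at every fixed density as $T\to\infty$.

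Much is known about related problems. Larsen, Kilpatrick, Lieb and Jordan \cite{lklj} showed that a repulsive core suppresses pair exchange. For hard spheres, Lieb \cite{lieb} proved the exact exponential rate. Hill refined it \cite{hill1} and calculated the exchange third virial coefficient, including the cyclic term \cite{hill2}. Jancovici \cite{janco} argued that in the one-component plasma the exchange free energy is a two-body term times a classical screening factor. Theorem 2 proves a factorization of this kind for Lennard-Jones gases. That hard cores can favour triple exchange is familiar from solid helium \cite{roger}. More recent work gives exchange terms numerically \cite{gh}, the $\hbar^2$ term in closed form \cite{ps}, and the large-mass limit of continuum quantum gases \cite{gss}.

Two borrowed ideas are essential here. Barutello and Terracini \cite{bt} proved, by convexity and a spectral inequality, that the rotating regular polygon minimizes the action among choreographies in celestial mechanics with a power-law potential. We turn their argument into an exact identity for the path integral. We then use Ginibre's loop expansion \cite{gin,pu} with the tree bound of \cite{py,uel}. To our knowledge, the sharp soft-core formulae for $k\ge3$, the results at positive density and the threshold $n_c$ are new.

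\section{Determination of the ring exchange integrals}

We consider spinless particles of mass $m$ in three dimensions, with the pair potential
\[
\phi(r)=4\epsilon\left[(\sigma/r)^n-(\sigma/r)^{n'}\right],\qquad n>n'>3 .
\]
Lengths are measured in units of $\ell=\sigma(4\beta\epsilon)^{1/n}$, where $\beta=1/k_BT$. Then $\beta\phi$ becomes $v$, and
\[
v(r)=r^{-n}-ar^{-n'},\qquad a=(4\beta\epsilon)^{1-n'/n},\qquad \eta=\frac{\hbar^2\beta}{m\ell^2},\qquad \lambda=\sqrt{2\pi\eta}.
\]
Here $\lambda$ is the thermal wavelength. We put $\nu=n/2$. Throughout, the limit is $\eta\to0$ with $0\le a\le\bar a$, where $\bar a$ is arbitrary and fixed. All error terms are uniform in $a$. This covers both $\hbar\to0$ at fixed $T$ and $T\to\infty$ at fixed $\hbar$.

A $k$-loop is a continuous path $\omega$ of period $k$. Its $k$ legs are the paths $\omega(t+i)$, $0\le t\le1$. Let $\mathbb P_k$ be the law of the Brownian bridge from $0$ to $0$ in time $k$, with variance $\eta$ per unit time in each coordinate, and let $\mathbb E_k$ be its expectation. The energy of a loop and the interaction of two loops are
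\begin{align*}
U(\omega)&=\frac12\sum_{h=1}^{k-1}\int_0^k v(|\omega(t+h)-\omega(t)|)\,dt,\\
u(\omega,\omega')&=\sum_{i=0}^{k-1}\sum_{j=0}^{k'-1}\int_0^1v(|\omega(t+i)-\omega'(t+j)|)\,dt .
\end{align*}
Define
\[
w_k=\mathbb E_k\,e^{-U},\qquad m_k=\lambda^{3(k-1)}k^{-5/2}w_k,\qquad \mathbb Q_k=w_k^{-1}e^{-U}\mathbb P_k .
\]
Thus $w_k$ is the cyclic exchange integral divided by its ideal gas value.

Let $s=+1,-1,0$ denote Bose, Fermi and Boltzmann statistics, and let $\zeta\lambda^3$ be the fugacity. In a cube $V$ with Dirichlet walls, the grand partition function is \cite{gin}
\begin{equation}\label{xi}
\Xi_s=\sum_{N\ge0}\frac1{N!}\int\prod_{i=1}^N d\mathbf x_i\,\mu_s(d\omega_i)\,\mathbf 1_{\{\mathbf x_i+\omega_i\subset V\}}\;e^{-\sum_{i<j}u_{ij}},
\end{equation}
where
\[
u_{ij}=u(\mathbf x_i+\omega_i,\mathbf x_j+\omega_j),\qquad
\mu_s=\zeta\,\mathbb P_1+\sum_{k\ge2}s^{k-1}\zeta^km_k\mathbb Q_k .
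\]
In the rest of this section $k\ge2$ is fixed and $h$ runs from $1$ to $k-1$.

\emph{The polygon.} Put $\alpha_h=\pi h/k$, $\Omega_p=\sum_h(\sin\alpha_h)^{-p}$ and $\gamma=2\pi^2/(k\eta)$. A loop that runs once round a circle of radius $R$ at constant speed describes a rotating regular $k$-gon. Its action is
\begin{equation}\label{action}
\mathcal S(R)=\gamma R^2+\frac k2\sum_hv(2R\sin\alpha_h).
\end{equation}
The condition $\mathcal S'(R)=0$ reads
\[
\gamma(2R)^{n+2}+kn'a\,\Omega_{n'}(2R)^{n-n'}=kn\,\Omega_n .
\]
It has exactly one positive root, which minimizes $\mathcal S$. From now on $R$ is this root, and
\[
S_k=\mathcal S(R),\qquad M=M_k=\gamma R^2,\qquad d_h=2R\sin\alpha_h .
\]
Since $R\to0$, the term containing $a$ in the root equation is negligible. Hence $S_k\sim(1+2/n)M_k$ and
\begin{equation}\label{Mk}
M_k\sim M_k^0=\nu\,q_k^{2/(n+2)}\left(\frac{\pi^2}{2n\eta}\right)^{n/(n+2)},\qquad
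q_k=\frac k2\sum_h\left(\frac k2\sin^2\alpha_h\right)^{-\nu}.
\end{equation}

\emph{An exact identity.} Define the weights $f_h=-k\,d_hv'(d_h)/(4M)$. The condition $\mathcal S'(R)=0$ says that $\sum_hf_h=1$. For small $\eta$ the weights are positive, and $f_h\to(\sin\alpha_h)^{-n}/\Omega_n$. For $x>0$ put
\[
G_p(x)=\frac2p\,(x^{-p/2}-1)+x-1,\qquad
g_h=\frac{nG_n-n'z_hG_{n'}}{n-n'z_h},\qquad z_h=a\,d_h^{\,n-n'}\to0 .
\]
Direct substitution gives
\begin{equation}\label{tangent}
\frac k2\left[v(d_h\sqrt x)-v(d_h)\right]=Mf_h\left[g_h(x)-(x-1)\right].
\end{equation}
Since $x^{-p/2}$ is convex in $p$, the function $G_p(x)$ is nondecreasing in $p$. Therefore, once $n'z_h<n$,
\begin{equation}\label{glow}
g_h(x)\ge G_n(x)\ge G_2(x)=(x^{1/2}-x^{-1/2})^2\ge(\sqrt x-1)^2 .
\end{equation}
Moreover $g_h(1)=g_h'(1)=0$ and $g_h''(1)\to\nu+1$, and $g_h'''$ is uniformly bounded near $x=1$.

Let $\theta=2\pi t/k$, and let $\langle\cdot\rangle$ denote the average over $\theta$. Up to a translation, which does not affect $U$, the bridge has the Fourier representation $\omega=R(\psi+M^{-1/2}\xi)$, where
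\[
\psi=\mathbf A\cos\theta+\mathbf B\sin\theta,\qquad
\xi=\sum_{j\ge2}(\mathbf A_j\cos j\theta+\mathbf B_j\sin j\theta).
\]
All components are independent centred Gaussians. Those of $\mathbf A,\mathbf B$ have variance $1/M$, and those of $\mathbf A_j,\mathbf B_j$ have variance $1/j^2$. The function $\xi$ is almost surely continuous, and its law does not depend on $\eta$. Put
\[
\chi_{jh}=\frac{\sin j\alpha_h}{\sin\alpha_h},\qquad \kappa_j=\sum_hf_h\chi_{jh}^2,\qquad
\xi_h(\theta)=\frac{\xi(\theta+\alpha_h)-\xi(\theta-\alpha_h)}{2\sin\alpha_h}.
\]
The chord from $\theta-\alpha_h$ to $\theta+\alpha_h$ has length $d_h\sqrt{x_h}$, where $x_h=|\psi'+M^{-1/2}\xi_h|^2$. Eq.~(\ref{tangent}) and Parseval's identity give
\[
U=S_k-\frac M2(|\mathbf A|^2+|\mathbf B|^2)-K+W,
\]
with
\[
K=\sum_hf_h\langle|\xi_h|^2\rangle=\frac12\sum_{j\ge2}\kappa_j(|\mathbf A_j|^2+|\mathbf B_j|^2),\qquad
W=M\sum_hf_h\langle g_h(x_h)\rangle\ge0 .
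\]
In $e^{-U}$, the second term of $U$ cancels the Gaussian weight of $\mathbf A$ and $\mathbf B$. We obtain the exact formula
\begin{equation}\label{exact}
w_k=e^{-S_k}\left(\frac M{2\pi}\right)^3\int d\mathbf A\,d\mathbf B\;\mathbb E_\xi\,e^{K-W}.
\end{equation}

\emph{Passage to the limit.} The law of $\xi$ is rotation invariant, so the integrand depends only on the $2\times2$ Gram matrix of $\mathbf A$ and $\mathbf B$. Write this matrix as $I+M^{-1/2}\Gamma$, and take $\mathbf A,\mathbf B$ to be the columns of its square root, placed in the $xy$ plane. Polar coordinates for $\mathbf A$ and cylindrical coordinates for $\mathbf B$ about $\mathbf A$ show that
\[
\int d\mathbf A\,d\mathbf B\,(\cdots)=2\pi^2M^{-3/2}\int d\Gamma\,(\cdots),\qquad d\Gamma=d\Gamma_{11}\,d\Gamma_{22}\,d\Gamma_{12}.
\]
The domain is $I+M^{-1/2}\Gamma>0$, and it exhausts $\mathbb R^3$ in the limit.

Let $\tau=(-\sin\theta,\cos\theta)$, so that $|\psi'|^2=1+M^{-1/2}\tau\cdot\Gamma\tau$. For fixed $\Gamma$ and $\xi$,
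\[
M^{1/2}(x_h-1)\to\tau\cdot\Gamma\tau+2\tau\cdot\xi_h
\]
uniformly in $\theta$. Hence $W$ tends to
\[
W_\infty=\frac{\nu+1}2\sum_hf_h\left\langle(\tau\cdot\Gamma\tau+2\tau\cdot\xi_h)^2\right\rangle ,
\]
taken with the limiting weights. The quantity $K$ converges too.

It remains to dominate the integrand. The numbers $\bar\kappa_j=\max_h\chi_{jh}^2$ are bounded, and $\bar\kappa_j<j^2$ for $j\ge2$. Choose $0<\delta<1$ such that $(1+\delta)\bar\kappa_j<j^2$ for all $j\ge2$. By eq.~(\ref{glow}) and the triangle inequality, for $M\ge1$,
\[
W\ge\delta W\ge\frac\delta2M\left\langle(|\psi'|-1)^2\right\rangle-\delta K
\ge\frac{\delta\,\langle(\tau\cdot\Gamma\tau)^2\rangle}{4(2+\|\Gamma\|)}-\delta K .
\]
Since $\langle(\tau\cdot\Gamma\tau)^2\rangle$ is a positive definite form in $\Gamma$, there is $c>0$ with
\[
e^{K-W}\le\exp\Big[-\frac{c\|\Gamma\|^2}{2+\|\Gamma\|}+\frac{1+\delta}2\sum_{j\ge2}\bar\kappa_j(|\mathbf A_j|^2+|\mathbf B_j|^2)\Big].
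\]
This bound is integrable and does not depend on $\eta$ or $a$. Dominated convergence gives
\begin{equation}\label{limit}
w_k\,e^{S_k}M^{-3/2}\to C_k=\frac1{4\pi}\int d\Gamma\;\mathbb E_\xi\,e^{K-W_\infty}.
\end{equation}

\emph{The Gaussian integral.} From here on $f_h$ and $\kappa_j$ have their limiting values. The $z$ component of $\xi$ enters only through $K$, and contributes $\prod_{j\ge2}(1-\kappa_j/j^2)^{-1}$.

For the other components write $\xi_x+i\xi_y=\sum_{|j|\ge2}c_je^{ij\theta}$. The $c_j$ are independent, with densities $(j^2/\pi)e^{-j^2|c_j|^2}$, and they contribute $\sum_{|j|\ge2}\kappa_j|c_j|^2$ to $K$. Put also
\[
c_0=0,\qquad c_1=\tfrac14(\Gamma_{11}+\Gamma_{22}),\qquad c_{-1}=\tfrac14(\Gamma_{11}-\Gamma_{22})+\tfrac i2\Gamma_{12}.
\]
Then $d\Gamma=16\,dc_1\,d^2c_{-1}$, and
\[
\tau\cdot\Gamma\tau+2\tau\cdot\xi_h=2\,\mathrm{Re}\sum_{j\in\mathbb Z}\chi_{jh}c_je^{i(j-1)\theta}.
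\]
Consequently
\[
W_\infty=(n+2)c_1^2+(\nu+1)\sum_{j\ge1}\sum_hf_h\left|\chi_{j+1,h}\,c_{j+1}-\chi_{j-1,h}\,\overline{c_{1-j}}\right|^2 .
\]

The integral therefore factorizes. The variable $c_1$ gives $\sqrt{\pi/(n+2)}$, and $c_2$ gives $4/(4+\nu\kappa_2)$. For $j\ge2$ we use $\chi_{j+1,h}\chi_{j-1,h}=\chi_{jh}^2-1$ and $\kappa_1=1$. The total quadratic form in $(c_{j+1},\overline{c_{1-j}})$ then has determinant
\begin{equation}\label{Delta}
\Delta_j=\left[(j+1)^2+\nu\kappa_{j+1}\right]\left[(j-1)^2+\nu\kappa_{j-1}\right]-(\nu+1)^2(\kappa_j-1)^2 .
\end{equation}
It is positive, because $(\kappa_j-1)^2\le\kappa_{j+1}\kappa_{j-1}$ by the Cauchy-Schwarz inequality, while $\kappa_{j+1}<(j+1)^2$ and $\kappa_{j-1}\le(j-1)^2$. This pair of variables gives $(j^2-1)^2/\Delta_j=1+O(j^{-2})$. For $j=2$ there is an extra factor $\pi$, since $c_{-1}$ carries Lebesgue measure. Collecting the factors proves the first result.

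\begin{theorem}
For every fixed $k\ge2$,
\begin{equation}\label{main1}
w_k=C_k\,M_k^{3/2}\,e^{-S_k}\,(1+o(1)),
\end{equation}
where $S_k$ is the minimum of (\ref{action}) and
\[
C_k=\frac{16}{4+\nu\kappa_2}\sqrt{\frac\pi{n+2}}\;\prod_{j\ge2}\frac{j^2\,(j^2-1)^2}{(j^2-\kappa_j)\,\Delta_j},\qquad
\kappa_j=\frac1{\Omega_n}\sum_{h=1}^{k-1}\frac{\sin^2j\alpha_h}{(\sin\alpha_h)^{n+2}} .
\]
\end{theorem}

For $k=2$ and $k=3$ we have $\kappa_j=0$ if $k$ divides $j$, and $\kappa_j=1$ otherwise. In particular $\Delta_j=j^2(j^2+n-2)$ if $k$ divides $j$, and for the other $j$ the last term of (\ref{Delta}) vanishes. Euler's products for $\sin$ and $\sinh$ give
\begin{align}
C_2&=\frac{32}{\pi^{3/2}}\sqrt{\frac{n-2}{n+2}}\;\frac1{\sinh(\pi\sqrt{n-2}/2)},\label{C2}\\
C_3&=\frac{81\sqrt3}{\pi^{3/2}}\sqrt{\frac{n-2}{n+2}}\;\frac1{\sinh(\pi\sqrt{n-2}/3)\,[1+2\cosh(\pi\sqrt{2n}/3)]}.\label{C3}
\end{align}

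Rings of different lengths can now be compared. By eq.~(\ref{Mk}), $S_k/S_2\to q_k^{2/(n+2)}$. For $k\ge4$ we have $k\sin^2(\pi/k)\le2$, and we keep only the terms $h=1$ and $h=k-1$ in $q_k$. Thus
\begin{equation}\label{q}
q_2=1,\qquad q_3=3\,(8/9)^{n/2}<3,\qquad q_k\ge k\quad(k\ge4).
\end{equation}
Since $3^{2/(n+2)}<2$, it follows that
\begin{equation}\label{order}
m_k=o(m_3)\quad(k\ge4),\qquad (m_2+m_3)^2=o(m_3).
\end{equation}
Finally, $q_3>1$ exactly when $n<n_c=2\ln3/\ln(9/8)$. The ratio $m_3/m_2$ tends to zero for $n<n_c$ and to infinity for $n>n_c$, in both cases faster than any power of $\eta$.

\section{Determination of the exchange corrected pressure and virial coefficients}

We now need an expansion of (\ref{xi}) whose error is small compared with the exponentially small weights $m_2$ and $m_3$. The usual stability bound for loops would cancel the factor $e^{-U}$ that makes these weights small, so we first truncate the core. Below, $c$ and $C$ are positive constants independent of $\eta$, $a$ and $k$, and $\eta$ is small.

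\emph{Stability.} Choose $r_0$ so small that $v\ge H=r_0^{-n}/2$ for $r\le r_0$, and put $\tilde v=\min(v,H)$. Divide space into cubes of diameter $r_0$, containing $N_\alpha$ points each. The negative part of $v$ is at most $C(1+r)^{-n'}$, and $n'>3$. By the usual cell argument \cite{ruelle}, any $N$ points satisfy
\[
\sum_{i<j}\tilde v(r_{ij})\ge\frac H2\sum_\alpha N_\alpha(N_\alpha-1)-Cr_0^{-3}\sum_\alpha N_\alpha^2\ge-\frac{HN}2 .
\]
The last step holds for small $r_0$, because $n>3$. We fix such an $r_0$.

Let $\tilde U$ be the energy of a loop computed with $\tilde v$. For a $k$-loop put $b=Hk/2+\tilde U$. Applying the last inequality to the legs at each time gives, for any family of loops,
\begin{equation}\label{stab}
0\le b\le Hk^2/2,\qquad \sum_{i<j}u_{ij}\ge-\sum_ib(\omega_i).
\end{equation}

\emph{Convergence of the expansion.} We use the following theorem \cite{py,uel}. Suppose that $b_i\ge0$ and that the real numbers $u_{ij}$ satisfy $\sum_{i<j\in J}u_{ij}\ge-\sum_{i\in J}b_i$ for every $J\subset\{1,\dots,N\}$. Then
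\begin{equation}\label{tree}
\Big|\sum_{\text{connected graphs}}\ \prod_{ij}(e^{-u_{ij}}-1)\Big|\le e^{\sum_ib_i}\sum_{\text{trees}}\ \prod_{ij}(1-e^{-|u_{ij}|}).
\end{equation}
The products run over edges. The value $u_{ij}=+\infty$ is allowed by continuity.

Define the size of a leg as the least $2^j$, $j\ge0$, such that the leg has diameter at most $1$ on each dyadic time interval of length $2^{-j}$. Let $L(\omega)$ be the sum of the sizes of the legs of $\omega$.

Take two legs of sizes $l$ and $l'$. The translations that bring them within distance $1$ at some time are covered by $\max(l,l')\le ll'$ balls of radius $3$. Their interaction, integrated in absolute value over all other translations, is at most $\int_{r>1}|v|\,d\mathbf x$. Summing over pairs of legs gives
\[
\int d\mathbf x\,\big(1-e^{-|u(\omega,\mathbf x+\omega')|}\big)\le C_0L(\omega)L(\omega'),
\]
where $C_0$ depends only on $n$, $n'$ and $\bar a$.

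Let $I_N(\omega_1,\dots,\omega_N)$ be the integral of the graph sum in (\ref{tree}) over $\mathbf x_2,\dots,\mathbf x_N$, with $\mathbf x_1=0$, and let $I_1=1$. Cayley's formula gives
\[
\sum_{\text{trees}}\prod_iL_i^{\deg i}=\Big(\prod_iL_i\Big)\Big(\sum_iL_i\Big)^{N-2}\le(N-2)!\prod_ie^{2L_i}.
\]
Hence, for $N\ge2$,
\begin{equation}\label{IN}
|I_N|\le C_0^{N-1}(N-2)!\prod_ie^{b(\omega_i)+2L(\omega_i)} .
\end{equation}

For a complex measure $\mu$ on loops define
\[
\|\mu\|=\int e^{b+2L}\,d|\mu|,\qquad F(\mu)=\sum_{N\ge1}\frac1{N!}\int I_N\,d\mu^{\otimes N}.
\]
By eq.~(\ref{IN}), $F$ is analytic for $\|\mu\|<1/C_0$. Its first two derivatives are uniformly bounded for $\|\mu\|\le1/(2C_0)$. The same majorant controls the Mayer series of $|V|^{-1}\ln\Xi_s$, uniformly in $V$. By dominated convergence, the infinite volume pressure $P_s$ satisfies
\[
\beta P_s=F(\mu_s)\qquad\text{whenever }\|\mu_s\|<1/C_0 .
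\]

\emph{Three estimates on loops.} For Brownian motion, and for each of the bridges, the diameter over a time interval of length $t$ exceeds $\delta$ with probability at most $Ce^{-c\delta^2/\eta t}$. Also, for $k\ge2$, the law of the first $k-1$ legs under $\mathbb P_k$ has density at most $k^{3/2}$ with respect to Brownian motion. This density is a ratio of two heat kernels.

(i) The size $l$ of one leg satisfies
\[
\mathbb E\,e^{8l}\le e^8+C\sum_{j\ge0}2^j\exp(2^{j+4}-c2^j/\eta)\le C .
\]
For $k\ge2$, let $L^{(i)}$ be $L$ with leg $i$ omitted. Then $L$ is at most twice the average of the $L^{(i)}$. Jensen's inequality and cyclic symmetry reduce the estimate to the first $k-1$ legs, whose sizes are independent for Brownian motion. Thus, for all $k\ge1$,
\begin{equation}\label{expL}
\mathbb E_k\,e^{4L}\le C^k .
\end{equation}

(ii) Fix $k$ and $0<\delta\le1$. Since $b-U\le Hk/2$, the Cauchy-Schwarz inequality gives
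\begin{equation}\label{shrink}
\|\mathbf 1_{\{\mathrm{diam}\,\omega>\delta\}}\mathbb Q_k\|\le w_k^{-1}C^k\,\mathbb P_k(\mathrm{diam}\,\omega>\delta)^{1/2}\to0 .
\end{equation}
Indeed, the probability is exponentially small in $1/\eta$, whereas $\ln w_k=O(\eta^{-n/(n+2)})$ by Theorem 1. A loop of diameter at most $1$ has $L=k$. Hence $\|\mathbb Q_k\|$ stays bounded for each fixed $k$.

(iii) For long loops, the Cauchy-Schwarz inequality and eq.~(\ref{expL}) give
\[
\|m_k\mathbb Q_k\|\le C^k\big(\mathbb E_k\,e^{-2(U-\tilde U)}\big)^{1/2}.
\]
Here $U-\tilde U$ is the energy for the nonnegative potential $(v-H)_+$. Keep only the interaction of the two legs within each time block $[2i,2i+2]\subset[0,k-1]$. For $k\ge3$ there are at least $k/4$ such blocks, and for Brownian motion they are independent.

Put $\varrho=\eta^{1/(n+2)}$, so that $\varrho^2/\eta=\varrho^{-n}$. If the path has diameter at most $\varrho$ on a block, that block contributes at least $\varrho^{-n}/2$ to $U-\tilde U$. The opposite event has probability at most $Ce^{-c\varrho^{-n}}$. Hence
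\[
\|m_k\mathbb Q_k\|\le C^k\exp\big(-ck\,\eta^{-n/(n+2)}\big)\qquad(k\ge3).
\]
For a sufficiently large fixed $k_0$, the sum of these bounds over $k>k_0$ is $o(m_3)$. For $4\le k\le k_0$ we use (ii) and eq.~(\ref{order}). Therefore
\begin{equation}\label{tail}
\sum_{k\ge4}\|m_k\mathbb Q_k\|=o(m_3).
\end{equation}

\emph{The pressure at fixed activity.} Choose $0<\bar\zeta\le1$ so that $\bar\zeta\,\|\mathbb P_1\|\le1/(4C_0)$ for all small $\eta$. Let $s=\pm1$, and let $\zeta$ be complex with $|\zeta|\le\bar\zeta$. Denote by $F'$ the derivative of $F$ at $\zeta\mathbb P_1$, which does not depend on $s$. Taylor's formula and eqs.~(\ref{order}) and (\ref{tail}) give
\begin{equation}\label{D}
D\equiv\beta(P_s-P_0)=s\,\zeta^2m_2F'[\mathbb Q_2]+\zeta^3m_3F'[\mathbb Q_3]+\zeta^4\,o(m_3).
\end{equation}

Consider the series
\[
F'[\mathbb Q_k]=\sum_{N\ge0}\frac{\zeta^N}{N!}\int I_{N+1}\,d\mathbb Q_k\,d\mathbb P_1^{\otimes N}.
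\]
By eqs.~(\ref{IN}) and (\ref{shrink}), each term may be restricted to loops of diameter at most $\delta$, with an error $o(1)$. As $\delta\to0$, $u_{ij}\to k_ik_jv(|\mathbf x_i-\mathbf x_j|)$ for $\mathbf x_i\ne\mathbf x_j$. Each tree factor in (\ref{tree}) is bounded by a constant times $(1+|\mathbf x_i-\mathbf x_j|)^{-n'}$. So each term approaches its value on point loops, uniformly for $a$ in the compact interval $[0,\bar a]$.

The majorant (\ref{IN}) allows the limit to be summed over $N$. We find $F'[\mathbb Q_k]=Y_k(\zeta)+o(1)$, where $Y_k$ is the classical Mayer series for the insertion of $k$ coincident particles. For $\zeta>0$,
\[
Y_k(\zeta)=\lim_{V\uparrow\mathbb R^3}\frac1{|V|}\int_Vd\mathbf x\,\Big\langle e^{-k\sum_jv(|\mathbf x-\mathbf x_j|)}\Big\rangle_{\text{classical},V}.
\]
The classical density is $\rho=\zeta Y_1$. As a function of this density, define
\[
y_k(\rho)=Y_k/Y_1^k=\sum_{j\ge0}y_{k,j}\rho^j,\qquad y_{k,0}=1 .
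\]
This is the classical $k$-particle cavity function at zero separation. Jensen's inequality shows that $y_k\ge1$ for $\rho>0$.

\emph{The pressure at fixed density.} The density $\zeta\,\partial_\zeta\beta P_s$ equals $\zeta+O(\zeta^2)$, uniformly in $\eta$, $a$ and $s$. It can therefore be inverted on a fixed disc. For $s=0$ it equals $\zeta F'[\mathbb P_1]$, so it approaches the classical density.

Regard $D$ as a function of the Boltzmann density. Note that $D=O((m_2+m_3)\zeta^2)$. At equal densities, the quantum activity differs from the Boltzmann activity by
\[
-\zeta\,\frac{dD}{d\rho}+O\big((m_2+m_3)^2\rho^3\big).
\]
Since $\partial_\zeta\beta P_0=\rho/\zeta$, we obtain
\[
\beta[P_s(\rho)-P_0(\rho)]=D-\rho\frac{dD}{d\rho}+O\big((m_2+m_3)^2\rho^3\big).
\]
The remainder is $\rho^3o(m_3)$ by eq.~(\ref{order}). All error terms are analytic in $\rho$. By Cauchy's estimates they may be differentiated, and their Taylor coefficients extracted, on a smaller disc.

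For bosons, the mean number of $k$-loops per unit volume is obtained by multiplying $m_k$ by a parameter and differentiating $\ln\Xi_+$. It equals $\zeta^km_kF'(\mu_+)[\mathbb Q_k]$. Since $\|\mu_+-\zeta\mathbb P_1\|\to0$, this is $\zeta^km_k(Y_k+o(1))$. We have proved the second result.

\begin{theorem}
There is $\bar\rho>0$, depending only on $n$, $n'$ and $\bar a$, such that the following hold for $s=\pm1$, uniformly for $|\rho|\le\bar\rho$. The weights $m_k=\lambda^{3(k-1)}k^{-5/2}w_k$ are given by Theorem 1.

(a) The Bose or Fermi pressure differs from the quantum Boltzmann pressure by
\begin{equation}\label{main2}
\beta[P_s(\rho)-P_0(\rho)]=-s\,m_2\rho^2\left[y_2+\rho y_2'+o(1)\right]-m_3\rho^3\left[2y_3+\rho y_3'+o(1)\right].
\end{equation}
The first bracket is the same for both signs of $s$.

(b) Write $\beta P_s=\sum_NB_N^s\rho^N$. Then $B_2^s-B_2^0=-s\,m_2$, and for each $N\ge3$,
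\[
B_N^s-B_N^0=-(N-1)\left\{s\,m_2\,[y_{2,N-2}+o(1)]+m_3\,[y_{3,N-3}+o(1)]\right\}.
\]

(c) For bosons at density $\rho>0$ and each fixed $k\ge2$, the number of exchange rings of length $k$ per unit volume is $m_k\rho^ky_k(\rho)(1+o(1))$.
\end{theorem}

We take $\bar\rho$ small enough that the limits of both brackets in (\ref{main2}) exceed $1/2$ for real $\rho$. At a fixed physical density the reduced density is proportional to $\ell^3\propto T^{-3/n}$, so it tends to zero as $T\to\infty$. Hence, at \emph{every} fixed physical density,
\begin{equation}\label{highT}
\beta(P_s-P_0)\sim\begin{cases}-s\,m_2\rho^2,&n<n_c,\\ -2\,m_3\rho^3,&n>n_c,\end{cases}\qquad T\to\infty .
\end{equation}

\section{Discussion}

For the 12-6 potential the exponents can be made explicit up to $o(1)$. Let $R^0$ be the radius for $a=0$, and put $\vartheta_k^2=k\Omega_6^2/(12\Omega_{12})$. Then
\[
\mathcal S(R^0e^x)=M_k^0\left(e^{2x}+\tfrac16e^{-12x}\right)-a\vartheta_k\sqrt{M_k^0}\;e^{-6x}.
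\]
The minimum lies at $x=O((M_k^0)^{-1/2})$. Expanding to second order in $x$ gives
\[
S_k=\tfrac76M_k^0-a\vartheta_k\sqrt{M_k^0}-\tfrac9{14}a^2\vartheta_k^2+o(1).
\]
With $X=(\pi^2/24\eta)^{3/7}$ and $q=[3(8/9)^6]^{1/7}\approx1.058$, this becomes
\[
S_2=7X^2-aX-\tfrac3{28}a^2+o(1),\qquad
S_3=7qX^2-a\sqrt{3q}\,X-\tfrac9{28}a^2+o(1).
\]
Pair exchange dominates, although the leading exponent of triple exchange is only about $6\%$ larger. By Theorem 2(a), triple exchange is isolated in the combination $P_++P_--2P_0$.

In physical units, put $r_*=\sigma[96\hbar^2\beta^2\epsilon/(\pi^2m\sigma^2)]^{1/14}$. The exchange second virial coefficient per particle is then
\[
B_{ex}\sim-s\,\frac{2\pi^3\sqrt{5/7}}{\sinh(\pi\sqrt{10}/2)}\;r_*^3\,
\exp\left\{-4\beta\epsilon\left[7\Big(\frac\sigma{r_*}\Big)^{12}-\Big(\frac\sigma{r_*}\Big)^6-\frac3{28}\right]\right\}.
\]
De Boer's magnitude $\lambda^3/2^{5/2}$ corresponds to the ideal gas value $w_2=1$. The expression in \cite{bose} is proportional to $\rho\lambda^3$, whereas a second virial coefficient cannot depend on the density. In agreement with \cite{lklj}, neither term is present at order $\hbar^3$. The actual density dependence of pair exchange enters through $y_2(\rho)$ in eq.~(\ref{main2}). Its first coefficient is $y_{2,1}=\int(e^{-v}-1)^2d\mathbf x$.

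For $n>n_c$ the picture changes. At any fixed density $0<\rho\le\bar\rho$, the term of eq.~(\ref{main2}) that comes from three-particle rings eventually dominates. A cycle of three particles is an even permutation, so this term is the same for bosons and fermions. The Fermi pressure then lies \emph{below} the Boltzmann pressure. The second virial coefficient alone predicts the wrong order of magnitude for both statistics, and the wrong sign for fermions.

As $n\to\infty$, the limiting ratio $S_3/S_2$ tends to $8/9$. This is the ratio of the kinetic actions of three and of two touching hard spheres rotating into one another's places, the situation of \cite{lieb,hill2}.

The prefactor admits an independent check, which is not used in the proofs. With $a=0$, the proof of Theorem 1 needs only $n\ge2$. For $v=r^{-2}$, the partial waves have the Bessel indices $[(l+\frac12)^2+1/\eta]^{1/2}$. Poisson summation over $l$ gives
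\[
w_2=\frac{16}{\pi\eta}\sum_{j\ge0}\frac{(-1)^j}{2j+1}K_2\!\left(\frac{(2j+1)\pi}{\sqrt\eta}\right)\sim\frac{8\sqrt2}\pi\,\eta^{-3/4}e^{-\pi/\sqrt\eta},
\]
where $K_2$ is the modified Bessel function. Eq.~(\ref{main1}) gives the same expression, with $M_2=\pi/(2\sqrt\eta)$, $S_2=2M_2$, and $C_2=32\pi^{-5/2}$ from the limit $n\to2$ of eq.~(\ref{C2}).

\section{Conclusion}

The weight of every exchange ring in a nearly classical Lennard-Jones gas has been determined, prefactor included. The exchange parts of the pressure and of all virial coefficients are governed by two of these weights, $m_2$ and $m_3$, multiplied by classical cavity functions. The dominant one changes at $n_c=2\ln3/\ln(9/8)$, and rings of four or more particles never dominate.

The results are asymptotic. No rate has been given for the terms $o(1)$, so no accuracy is claimed at a particular laboratory temperature. In the limit $\hbar\to0$ at fixed temperature, Theorem 2 is restricted to densities where the cluster expansion converges, and it does not cover the liquid or the solid.

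\begin{thebibliography}{99}
\bibitem{bose} A. Bose, \emph{Determination of the second virial coefficient of interacting Bosons using the method of Wigner distribution function}, arXiv preprint (2019).
\bibitem{boer} J. de Boer, Rep. Prog. Phys. \textbf{12}, 305 (1949).
\bibitem{lklj} S. Y. Larsen, J. E. Kilpatrick, E. H. Lieb and H. F. Jordan, Phys. Rev. \textbf{140}, A129 (1965).
\bibitem{lieb} E. H. Lieb, J. Math. Phys. \textbf{8}, 43 (1967).
\bibitem{hill1} R. N. Hill, J. Math. Phys. \textbf{9}, 1534 (1968).
\bibitem{hill2} R. N. Hill, \emph{High-temperature exchange third virial coefficient for hard spheres via an asymptotic method for path integrals}, J. Stat. Phys.
\bibitem{janco} B. Jancovici, Physica A \textbf{91}, 152 (1978).
\bibitem{roger} M. Roger, J. H. Hetherington and J. M. Delrieu, Rev. Mod. Phys. \textbf{55}, 1 (1983).
\bibitem{gh} G. Garberoglio and A. H. Harvey, J. Chem. Phys. \textbf{134}, 134106 (2011).
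\bibitem{ps} D. Parejo and A. Santos, arXiv:2511.14399.
\bibitem{gss} S. Garouniatis, G. Saksida and V. Sohinger, arXiv:2604.23020.
\bibitem{bt} V. Barutello and S. Terracini, Nonlinearity \textbf{17}, 2015 (2004); arXiv:math/0307088.
\bibitem{gin} J. Ginibre, in \emph{Statistical Mechanics and Quantum Field Theory}, edited by C. DeWitt and R. Stora (Gordon and Breach, New York, 1971).
\bibitem{pu} S. Poghosyan and D. Ueltschi, J. Math. Phys. \textbf{50}, 053509 (2009).
\bibitem{py} A. Procacci and S. A. Yuhjtman, Lett. Math. Phys. \textbf{107}, 31 (2017).
\bibitem{uel} D. Ueltschi, \emph{An improved tree-graph bound}, arXiv:1705.05353, Theorem 1.
\bibitem{ruelle} D. Ruelle, \emph{Statistical Mechanics: Rigorous Results} (Benjamin, New York, 1969).
\end{thebibliography}
\end{document}
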